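# Classification and continuum limits of the discrete equations associated with the fifth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson, Dunning and Mitchell obtained four discrete equations from Bäcklund transformations of the fifth Painlevé equation. In this paper it is proved that, up to elementary symmetries, no other Bäcklund transformation of infinite order gives a single-valued three-point equation. The proof uses a closed formula for the degree of an arbitrary Bäcklund transformation. Every transformation of infinite order is then shown to have a continuum limit to a Painlevé equation, with an error estimate for solutions. In particular the second of the four equations, whose continuum limit was left open, tends both to the third Painlevé equation of type $D_7$ and to the second Painlevé equation.

## 1 Introduction

The subject of this paper is the family of discrete equations generated by the Bäcklund transformations of the fifth Painlevé equation ($\mathrm{P_V}$)

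$$w''=\left(\frac1{2w}+\frac1{w-1}\right)(w')^2-\frac{w'}z+\frac{(w-1)^2(\alpha w^2+\beta)}{z^2w}+\frac{\gamma w}z-\frac{w(w+1)}{2(w-1)},\tag{1.1}$$

where $\alpha$, $\beta$ and $\gamma$ are constants.

Iterating a Bäcklund transformation produces a sequence of solutions $w_n$, and eliminating the derivative gives a relation between three consecutive terms. This method was developed by Fokas, Grammaticos and Ramani [6], and was applied further to $\mathrm{P_V}$ by Tokihiro, Grammaticos and Ramani [20]. Clarkson, Dunning and Mitchell [2] gave explicit transformations $\mathcal R_1,\dots,\mathcal R_4$ which lead, respectively, to

$$q_{n+1}+q_{n-1}=\frac4z\,\frac{(n+\lambda)q_n+\rho+(-1)^n\varphi}{1-q_n^2},\tag{1.2}$$

$$\frac{2n+2\lambda+1}{q_{n+1}+q_n}+\frac{2n+2\lambda-1}{q_n+q_{n-1}}=z-\frac{2[n+\lambda+(-1)^n\varphi]q_n+2\rho}{1-q_n^2},\tag{1.3}$$

$$x_n(x_{n+1}+x_{n-1}+1)+\frac{a_n}z=0,\tag{1.4}$$

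$$\frac{a_{n+1}}{x_{n+2}+x_n+1}+\frac{a_{n-1}}{x_n+x_{n-2}+1}=z+\frac{a_n}{x_n}.\tag{1.5}$$

Here $q_n=(w_n+1)/(w_n-1)$, $x_n=1/(w_n-1)$ and $a_{n+3}=a_n+1$, while $\lambda$, $\rho$ and $\varphi$ are constants. Equation (1.2) is the asymmetric $\mathrm{dP_{II}}$ equation and (1.4) is the ternary $\mathrm{dP_I}$ equation. Equation (1.3) appears in the work of Ramani, Ohta and Grammaticos [16], who viewed such equations as paths in a lattice. Equation (1.5) was new in [2].

Two questions are left open in [2]. The first is whether the list is complete, since these four transformations are reported as the only ones found to give a discrete equation. The Bäcklund transformations form an infinite group, and their degrees in $w'$ are often lower than expected, as the sequel [3] illustrates. Hence a finite search does not settle the matter.

The second question is which Painlevé equation is the continuum limit of (1.3). It is known that (1.2) has limits to $\mathrm{P_{II}}$ [11] and $\mathrm{P_{III}}$ [7], and that (1.4) has a limit to $\mathrm{P_{IV}}$ [8]; see also [12]. However, the group contains infinitely many non-conjugate translations, cf. [4], and we know of no result covering all of them.

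We answer both questions. In §2 we find the degree of every Bäcklund transformation of $\mathrm{P_V}$ (Theorem 2.4). In §3 we prove that the list (1.2)–(1.5) is complete (Theorem 3.3). In §4 we obtain continuum limits for every transformation of infinite order (Theorem 4.2), and for (1.3) in particular (Corollary 4.8). In §5 we find the limit of a hierarchy of rational solutions, and §6 contains a discussion.

## 2 Bäcklund transformations of the fifth Painlevé equation

### 2.1 The group of transformations

Write $\alpha=\frac12a^2$, $\beta=-\frac12b^2$ and $\gamma=c$. For $\sigma_j=\pm1$ the transformation $\mathcal T_{\sigma_1,\sigma_2,\sigma_3}$ is given by

$$w\mapsto1-\frac{2\sigma_1zw}{zw'-\sigma_2aw^2+(\sigma_2a-\sigma_3b+\sigma_1z)w+\sigma_3b},$$

$$(a,b,c)\mapsto\big(\tfrac12(c+\sigma_1\omega),\ \tfrac12(c-\sigma_1\omega),\ \sigma_1(\sigma_3b-\sigma_2a)\big),\qquad\omega=1-\sigma_2a-\sigma_3b.$$

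**Definition 2.1.** The group generated by these eight transformations is denoted by $\mathcal G$. Products are applied from right to left. The *degree* $\deg g$ of $g\in\mathcal G$ is the degree of the transformed solution as a rational function of $w'$, with $w,z,a,b,c$ regarded as indeterminates.

We use the variables

$$u=\frac{w+1}{w-1},\qquad\boldsymbol\nu=(\ell,m,c)=(a-b,\,a+b,\,c),\qquad\theta=z\frac{\mathrm d}{\mathrm dz},$$

in which $\mathrm{P_V}$ reads

$$\theta^2u=\frac{u(\theta u)^2-(\ell u+m)(mu+\ell)}{u^2-1}-\tfrac12cz(u^2-1)+\tfrac14z^2u(u^2-1).\tag{2.1}$$

This is equivalent to the system

$$\theta u=\tfrac12z(u^2-1)v+\ell u+m,\qquad\theta v=-\tfrac12z(v^2-1)u-(\ell+1)v-c.\tag{2.2}$$

Let $s_a$ and $s_b$ change the signs of $a$ and $b$, and let $\mathcal S$ be the symmetry $w\mapsto1/w$. These maps and the transformations of [2] act as follows.

| | image of $u$ | image of $\boldsymbol\nu$ |
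|---|---|---|
| $s_a$ | $u$ | $(-m,-\ell,c)$ |
| $s_b$ | $u$ | $(m,\ell,c)$ |
| $\mathcal S$ | $-u$ | $(-\ell,m,-c)$ |
| $\mathcal R_1=\mathcal T_{1,-1,1}$ | $v$ | $(\ell+1,c,m)$ |
| $\mathcal R_2=\mathcal T_{-1,-1,-1}\mathcal T_{-1,1,-1}$ | $\bar u$ of (2.3) | $(-c-1,m,1-\ell)$ |
| $\mathcal R_3=s_b\mathcal R_1$ | $v$ | $(c,\ell+1,m)$ |

Here

$$\bar u=-u+\frac{(\ell-c-1)(u^2-1)}{\theta u+\ell u+m-\frac12z(u^2-1)},\tag{2.3}$$

and $\mathcal R_4=\mathcal R_3^2$. We also need the symmetry $\mathcal Z$ which reverses the signs of $z$ and $c$ and fixes $u$. It commutes with $s_a$, $s_b$ and $\mathcal S$, and satisfies $\mathcal Z\mathcal R_1\mathcal Z=s_as_b\mathcal S\mathcal R_1$.

**Lemma 2.2.** *An element of $\mathcal G$ is determined by its action on $\boldsymbol\nu$. These actions are exactly the maps*

$$\boldsymbol\nu\mapsto L(\boldsymbol\nu-\mathbf e)+\mathbf e+\mathbf k,\qquad\mathbf e=(0,0,1),\tag{2.4}$$

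*where $L$ is a signed permutation with an even number of sign changes, and $\mathbf k\in\mathbb Z^3$ has all its entries of the same parity.*

*Proof.* Changing the sign of $\sigma_1$ multiplies $\mathcal T_{\sigma_1,\sigma_2,\sigma_3}$ on the left by $\mathcal S$. Changing the sign of $\sigma_2$ or $\sigma_3$ multiplies it on the right by $s_a$ or $s_b$. Hence $\mathcal G=\langle s_a,s_b,\mathcal S,\mathcal R_1\rangle$, and $\mathcal Z$ normalises $\mathcal G$.

In the coordinates $\frac12(u+1)$ and $\frac12z(v-1)$, the system (2.2) is the Hamiltonian form of $\mathrm{P_V}$ in [10], with root variables

$$(\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3)=\tfrac12(1+\ell-c,\ m-\ell,\ 1+\ell+c,\ -m-\ell).\tag{2.5}$$

The standard generators of the extended affine Weyl group of type $A_3^{(1)}$ [15, 10] become $r_1=s_b$, $r_3=s_a$ and

$$r_0:u\mapsto u+\frac{4\vartheta_0}{z(v+1)},\qquad r_2:u\mapsto u+\frac{4\vartheta_2}{z(v-1)},\qquad\pi:(u,v)\mapsto(v,-u).$$

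By (2.2) and (2.3) we have $\mathcal R_1=\pi r_0r_2$, $\mathcal S=\pi^2r_1r_3$ and $\mathcal R_2\mathcal S=r_0$. Also $r_2=\pi^2r_0\pi^2$, so $\mathcal G$ is this extended affine Weyl group.

That group acts faithfully on the parameters. It is the semidirect product of $\langle r_0,r_1,r_3\rangle$, which fixes $\mathbf e$, and the translations which shift each $\vartheta_i$ by an integer. This gives (2.4). ∎

The stabiliser of $\boldsymbol\nu=\mathbf0$ is therefore $\mathcal G_0=\langle s_a,s_b,\mathcal S\rangle$, which has order eight.

### 2.2 The degree of a Bäcklund transformation

We compute degrees as intersection numbers, following Takenawa [19]. Put $K_0=\mathbb C(z,\ell,m,c)$ and $K=K_0(u,v)$, and write $g^*f=f\circ g$. The following facts are due to Sakai [17]; for the present coordinates see [10, §8.2.18] and [5, §2].

**Theorem 2.3.** *Eight blow-ups of $\mathbb P^1\times\mathbb P^1$, with coordinates $(u,v)$, give a surface $X$ over $K_0$ with the following properties.*

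1. *The Picard lattice has rank ten. There is an anticanonical divisor $D=D_0+D_1+2D_2+2D_3+D_4+D_5$ of type $D_5^{(1)}$. The curves $D_2$ and $D_3$ are the proper transforms of $u=\infty$ and $v=\infty$, and the other components are exceptional.*
2. *The classes orthogonal to all the $D_j$ are spanned by $\Theta_0,\dots,\Theta_3$, whose sum is the class of $D$. The matrix $(-\Theta_i\cdot\Theta_j)$ is the Cartan matrix of $A_3^{(1)}$. The class $H$ of a fibre of $u$ satisfies $(H\cdot\Theta_i)_{i=0}^3=(1,0,1,0)$.*
3. *Each $g\in\mathcal G$ induces an automorphism of $X$, acting also on $K_0$, which preserves $D$ and intersection numbers. The map $g^*$ acts on the $\Theta_i$ by the same linear substitution as on the $\vartheta_i$, where $\sum\vartheta_i=1$.*
4. *Since the $\vartheta_i$ are linearly independent over $\mathbb Q$, no curve on $X$ is disjoint from $D$.*

For a class $\Gamma$ with $\Gamma\cdot D\ne0$, let $\boldsymbol\nu(\Gamma)$ be the parameter point at which $\vartheta_i=(\Gamma\cdot\Theta_i)/(\Gamma\cdot D)$. Properties 2 and 3 give

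$$\boldsymbol\nu(H)=\mathbf0,\qquad\boldsymbol\nu(g^*\Gamma)=g^{-1}\boldsymbol\nu(\Gamma).\tag{2.6}$$

**Theorem 2.4.** *If $g\in\mathcal G$ maps $(a,b,c)=(0,0,0)$ to $(A,B,C)$, then*

$$\deg g=\left\lceil A^2+B^2+\tfrac12C^2\right\rceil=\left\lceil\tfrac12|g(\mathbf0)|^2\right\rceil,$$

*where $|\boldsymbol\nu|^2=\ell^2+m^2+c^2$.*

*Proof.* The generic fibre of $u$ is a line with coordinate $v$, and $v$ is an affine function of $w'$. Hence $\deg g=H\cdot g^*H$. The class $\Delta=g^*H-H$ then satisfies $\Delta^2=-2\deg g$ and $\Delta\cdot D=0$.

The $\Theta_i$ and $D_j$ span the nine-dimensional space orthogonal to $D$. So over $\mathbb Q$ we may write $\Delta=\Delta_1+\Delta_2$, with $\Delta_1$ in the span of the $\Theta_i$ and $\Delta_2$ in the span of the $D_j$. These two parts are orthogonal.

Let $\mathbf y=g^{-1}(\mathbf0)$, so that $|\mathbf y|=|g(\mathbf0)|$. By (2.5) and (2.6), the numbers $\Delta\cdot\Theta_1$, $\Delta\cdot\Theta_2$ and $\Delta\cdot\Theta_3$ are the scalar products of $\mathbf y$ with

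$$(-1,1,0),\qquad(1,0,1),\qquad(-1,-1,0).$$

The Gram matrix of these vectors is the Cartan matrix of $A_3$. Therefore $\Delta_1^2=-|\mathbf y|^2$.

The number $\Delta_2^2$ depends only on the numbers $\Delta\cdot D_j$. Now $H\cdot D_3=1$, and $H\cdot D_j=0$ for $j\neq3$. Since $g$ preserves multiplicities, it either fixes or interchanges $D_2$ and $D_3$. In the first case $\Delta_2^2=0$. In the second case $\Delta_2^2$ has the same value as for $\mathcal R_1$, which has degree one and $|\mathbf y|^2=1$, so $\Delta_2^2=-1$.

Thus $2\deg g$ is either $|\mathbf y|^2$ or $|\mathbf y|^2+1$, and the result follows. ∎

**Example 2.5.** The degrees of $\mathcal R_1^{2n}$, $\mathcal R_2^{2n}$ and $\mathcal R_3^{3n}$ are $2n^2$, $4n^2$ and $\lceil\frac32n^2\rceil$. Degree two occurs exactly when $g(\mathbf0)$ is one of the fourteen points

$$(\pm1,\pm1,\pm1),\qquad(\pm2,0,0),\qquad(0,\pm2,0),\qquad(0,0,\pm2).$$

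Hence, up to composition with $\mathcal G_0$, the fourteen Schlesinger transformations listed in [3] are all the transformations which are quadratic in $w'$.

## 3 Classifying the discrete equations

**Definition 3.1.** Two elements of $\mathcal G$ are *equivalent* if they are conjugate by an element of $\langle\mathcal G_0,\mathcal Z\rangle$.

Equivalent elements generate the same discrete equation, apart from relabelling the parameters and the substitutions $w_n\mapsto1/w_n$ and $z\mapsto-z$. On $\boldsymbol\nu$, the group $\langle\mathcal G_0,\mathcal Z\rangle$ acts as the sixteen signed permutations which preserve the $c$-axis.

**Lemma 3.2.** *Exactly $96$ elements of $\mathcal G$ have degree one. Of these, $48$ have finite order, and each of the others is equivalent to exactly one of $\mathcal R_1,\dots,\mathcal R_4$.*

*Proof.* By (2.4), the orbit of $\mathbf0$ consists of the integer points which are not congruent to $(0,0,1)$ or $(1,1,0)$ modulo $2$. By Theorem 2.4, $\deg g=1$ if and only if $g(\mathbf0)$ is one of the twelve points

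$$(\pm1,0,0),\quad(0,\pm1,0);\qquad(\pm1,0,\pm1),\quad(0,\pm1,\pm1).$$

Each point accounts for eight elements.

The group $\langle\mathcal G_0,\mathcal Z\rangle$ is transitive on the first four points and on the last eight. We may therefore assume that $g(\mathbf0)$ equals $\mathcal R_1(\mathbf0)$ or $\mathcal R_2(\mathbf0)$. Then $g=\mathcal R_1s$ or $g=\mathcal R_2s$ with $s\in\mathcal G_0$, and the possibilities are as follows.

| $s(\boldsymbol\nu)$ | $\mathcal R_1s(\boldsymbol\nu)$ | type | $\mathcal R_2s(\boldsymbol\nu)$ | type |
|---|---|---|---|---|
| $(\ell,m,c)$ | $(\ell+1,c,m)$ | $\mathcal R_1$ | $(-c-1,m,1-\ell)$ | $\mathcal R_2$ |
| $(m,\ell,c)$ | $(m+1,c,\ell)$ | $\mathcal R_3$ | $(-c-1,\ell,1-m)$ | $\mathcal R_4$ |
| $(-m,-\ell,c)$ | $(1-m,c,-\ell)$ | $\mathcal R_3$ | $(-c-1,-\ell,1+m)$ | $\mathcal R_4$ |
| $(-\ell,-m,c)$ | $(1-\ell,c,-m)$ | order 4 | $(-c-1,-m,1+\ell)$ | order 4 |
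| $(-\ell,m,-c)$ | $(1-\ell,-c,m)$ | order 4 | $(c-1,m,1+\ell)$ | order 2 |
| $(\ell,-m,-c)$ | $(\ell+1,-c,-m)$ | $\mathcal R_1$ | $(c-1,-m,1-\ell)$ | order 4 |
| $(m,-\ell,-c)$ | $(m+1,-c,-\ell)$ | $\mathcal R_3$ | $(c-1,-\ell,1-m)$ | order 3 |
| $(-m,\ell,-c)$ | $(1-m,-c,\ell)$ | $\mathcal R_3$ | $(c-1,\ell,1+m)$ | order 3 |

The entries in the second row are $s_b\mathcal R_3s_b$ and $s_a\mathcal R_4s_a$. Entries labelled by the same $\mathcal R_j$ are conjugate by the sign changes $m\mapsto-m$ and $c\mapsto-c$. So there are $4\times6+8\times3=48$ elements of infinite order.

Finally, $\mathcal R_1^6,\dots,\mathcal R_4^6$ are the translations by $(6,0,0)$, $(-6,0,6)$, $(2,2,2)$ and $(4,4,4)$. These have different lengths, so the four transformations are inequivalent. ∎

A transformation of higher degree might still give a single-valued equation, through a cancellation when $w'$ is eliminated. The next theorem shows that this never happens.

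**Theorem 3.3.** *Let $g\in\mathcal G$ have infinite order, and put $w_n=w\circ g^n$. The following are equivalent.*

1. *$w_{n+1}$ is a rational function of $w_n$, $w_{n-1}$, $z$ and the parameters.*
2. *$\deg g=1$.*
3. *$g$ is equivalent to one of $\mathcal R_1,\dots,\mathcal R_4$.*

*Hence, up to equivalence, (1.2)–(1.5) are the only single-valued three-point equations obtained by iterating a Bäcklund transformation of infinite order.*

*Proof.* Statements 2 and 3 are equivalent by Lemma 3.2. Put $d=\deg g=\deg g^{-1}$, and note that $d\geq1$ because $g\notin\mathcal G_0$. The field $F=K_0(w_{-1},w_0)$ satisfies $[K:F]=d$. If $d=1$ then $w_1\in F$, so 2 implies 1.

Conversely, suppose that $w_1\in F$ and $d>1$. The field $g^*F=K_0(w_0,w_1)$ is contained in $F$ and also has index $d$ in $K$. Thus $g^*F=F$.

Call an irreducible curve $\Gamma\subset X$ *ramified* if $\operatorname{ord}_\Gamma(F^\times)\ne\mathbb Z$. Such a curve lies in the critical locus of the generically finite morphism $(w_{-1},w_0):X\to\mathbb P^1\times\mathbb P^1$, so there are only finitely many. Since $g^*F=F$, they are permuted by $g$.

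On the generic fibre of $u$, the function $w_{-1}$ has degree $d>1$. By the Riemann–Hurwitz formula it has at least two ramification points, so one of them has $v\ne\infty$. The closure of this point is a ramified curve $\Gamma$. It is not a component of $D$, because the only component which meets the generic fibre is $D_3$, on which $v=\infty$. Property 4 of Theorem 2.3 now gives $\Gamma\cdot D>0$.

Choose $N\geq1$ such that $g^N$ is a translation and fixes $\Gamma$. By (2.6), $g^N$ fixes the point $\boldsymbol\nu(\Gamma)$. Hence $g^N$ is the identity, which is a contradiction. ∎

## 4 Continuum limits

In this section $\varepsilon>0$ is small, and a bar denotes the image under a transformation. We use explicit changes of variables from $(u,\theta u,z)$ to scaled variables $(\mathbf Y,t)$. All estimates are uniform on compact sets of the complex scaled variables, away from the singularities of the limiting equation.

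**Definition 4.1.** A transformation is *consistent* with a differential system for $\mathbf Y(t)$ if $\bar t=t+O(\varepsilon)$ and $\bar{\mathbf Y}$ differs by $O(\varepsilon^2)$ from the value at $\bar t$ of the solution through $(\mathbf Y,t)$. The system is a *continuum limit* of the transformation if, in addition, $O(1/\varepsilon)$ iterations move $t$ through a distance which does not tend to zero.

By Lemma 2.2, every element of infinite order has a power which is a translation by a non-zero vector in $2\mathbb Z^3$.

**Theorem 4.2.** *Let $g\in\mathcal G$ have infinite order, and let $g^N$ be the translation by $\mathbf k=(k_1,k_2,k_3)\in2\mathbb Z^3$. After conjugation in $\langle\mathcal G,\mathcal Z\rangle$, the transformation $g^N$ has each of the following continuum limits for which the stated condition holds.*

| | *condition on $\mathbf k$* | *continuum limit* |
|---|---|---|
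| (i) | *none* | $\mathrm{P_{III}}(D_8)$ |
| (ii) | *some $k_i$ is zero* | $\mathrm{P_{III}}(D_7)$ |
| (iii) | *two of the $k_i$ are zero* | $\mathrm{P_{III}}(D_6)$ |
| (iv) | *two of the $k_i^2$ are equal* | $\mathrm{P_{II}}$ |
| (v) | $k_1^2=k_2^2=k_3^2$ | $\mathrm{P_{IV}}$ |

*The parameters of the limiting equation are arbitrary. Each of its solutions is approximated by orbits with error $O(\varepsilon)$, in the sense of Lemma 4.3.*

Cases (iii) and (v) recover the limits of [7, 8, 12], and are included with error estimates. For the types $D_6$, $D_7$ and $D_8$ see [14]. The confluences of $\mathrm{P_V}$ are classical [13], and their effect on Bäcklund groups is studied in [18]. Here we need the first-order term of those transformations which reduce to the identity under confluence.

Conjugation is a birational change of variables, and it applies an arbitrary signed permutation to $\mathbf k$. We use this freedom throughout the proof, which occupies §§4.1–4.4.

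### 4.1 Two lemmas

**Lemma 4.3.** *Let $\mathbf Y(t)$ be a solution of the limiting system which is regular near a compact set $I$. Let $(\mathbf Y_j,t_j)$ be generated by $O(1/\varepsilon)$ consistent steps, with $t_j\in I$ and $\mathbf Y_0=\mathbf Y(t_0)+O(\varepsilon)$. Then $\mathbf Y_j=\mathbf Y(t_j)+O(\varepsilon)$ uniformly in $j$.*

*Proof.* Put $e_j=|\mathbf Y_j-\mathbf Y(t_j)|$. As long as $e_j$ is below a fixed small constant, we have $e_{j+1}\le(1+C\varepsilon)e_j+C\varepsilon^2$ for a constant $C$. By induction,

$$e_j\le(e_0+\varepsilon)\mathrm e^{Cj\varepsilon}=O(\varepsilon).\qquad∎$$

A product of a fixed number of consistent steps is again consistent. The next lemma shows that only one component needs to be expanded.

**Lemma 4.4.** *Suppose that in scaled variables (2.1) reads $Y''=f(Y,Y',t)+O(\varepsilon)$, where primes denote $\mathrm d/\mathrm dt$ at fixed parameters. Suppose that a Bäcklund transformation satisfies*

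$$\bar t=t+h,\qquad\bar Y=Y+hY'+O(\varepsilon^2),\qquad h=O(\varepsilon),\qquad h'=O(\varepsilon^2).$$

*Then it is consistent with $Y''=f$.*

*Proof.* The remainder is analytic in $(Y,Y',t)$. By Cauchy's estimates, its derivative along solutions is also $O(\varepsilon^2)$. Differentiating gives $\mathrm d\bar Y/\mathrm d\bar t=Y'+hf+O(\varepsilon^2)$. So the transformation agrees, up to $O(\varepsilon^2)$, with one step of Euler's method. ∎

### 4.2 Limits to the third Painlevé equation

We call a parameter *large* if its modulus lies between two positive multiples of $1/\varepsilon$. Parameters which are not large are held fixed. Consider the following three scalings.

| type | large | $Y$ | $\tau$ | $\Phi(Y,\tau)$ |
|---|---|---|---|---|
| $D_8$ | $\ell,m,c$ | $u/(\ell m)$ | $\frac12z\ell mc$ | $-Y^{-1}-\tau Y$ |
| $D_7$ | $\ell,c$ | $u/\ell$ | $\frac12z\ell c$ | $-mY^{-1}-Y^{-2}-\tau Y$ |
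| $D_6$ | $\ell$ | $u/\ell$ | $\frac12z\ell$ | $-mY^{-1}-Y^{-2}-c\tau Y+\tau^2Y^2$ |

In each case $\theta=\tau\,\mathrm d/\mathrm d\tau$. With $P=\theta u/u=\theta Y/Y$, equation (2.1) is

$$\theta P=\frac{P^2}{u^2-1}-\frac{\ell}{u}\,\frac{(1+m/(\ell u))(m+\ell/u)}{1-u^{-2}}+\left(\tfrac14z^2u^2-\tfrac12czu\right)(1-u^{-2}).\tag{4.1}$$

Substitution gives $\theta P=\Phi+O(\varepsilon^2)$, so the limiting equation is

$$\theta^2\ln Y=\Phi(Y,\tau).\tag{4.2}$$

Setting $\tau=s^2$ and $Y=y/s$ turns (4.2) into $\mathrm{P_{III}}$,

$$y_{ss}=\frac{y_s^2}y-\frac{y_s}s+\frac{c_1y^2+c_2}s+c_3y^3+\frac{c_4}y.\tag{4.3}$$

The coefficients $(c_1,c_2,c_3,c_4)$ are $(-4,-4,0,0)$, $(-4,-4m,0,-4)$ and $(-4c,-4m,4,-4)$, respectively. We apply Lemma 4.4 with $t=\ln\tau$.

**Lemma 4.5.** *The transformation $\mathcal R_2$ is consistent with (4.2) in the $D_8$ and $D_7$ scalings. The transformation $\mathcal R_1^2$ is consistent with (4.2) in the $D_6$ scaling.*

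*Proof.* In the first two scalings, $m/u$ and $\frac12zu=\tau Y/c$ are $O(\varepsilon)$, and $u^{-2}=O(\varepsilon^2)$. With $\bar\ell=-c-1$, equation (2.3) gives

$$\frac{\bar u}u=-1+\frac{\ell+\bar\ell}{\ell}\left(1-\frac P\ell+O(\varepsilon^2)\right).$$

Since $m$ is unchanged,

$$\frac{\bar Y}Y=\frac{\ell\bar u}{\bar\ell u}=1+\left(\frac1c-\frac1\ell\right)P+O(\varepsilon^2),\qquad\frac{\bar\tau}\tau=\left(1+\frac1c\right)\left(1-\frac1\ell\right).$$

Lemma 4.4 applies with $h=\ln(\bar\tau/\tau)$.

In the $D_6$ scaling, $\mathcal R_1$ gives

$$\bar u=\frac{2(\theta u-\ell u-m)}{z(u^2-1)}=-\frac\ell{\tau Y}\left(1-\frac P\ell+O(\varepsilon^2)\right),\qquad\bar\tau=\tau\left(1+\frac1\ell\right).$$

Hence $-1/(\bar\tau\bar Y)=Y(1+P/\ell)+O(\varepsilon^2)$. The involution $Y\mapsto-1/(\tau Y)$ maps solutions of (4.2) to solutions with $m$ and $c$ interchanged. So $\mathcal R_1$ is a consistent step followed by this involution, and $\mathcal R_1^2$ is consistent. ∎

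*Proof of Theorem 4.2 (i)–(iii).* In the $D_8$ and $D_7$ scalings, $\mathcal S$ and $\mathcal Z$ fix $(Y,P,\tau)$. In the $D_8$ scaling so does $s_b$. All these maps, and $\mathcal R_2$, preserve the largeness conditions. Further,

$$\mathcal R_2^{-1}=\mathcal S\mathcal R_2\mathcal S,\qquad\mathcal R_2^2(\boldsymbol\nu)=\boldsymbol\nu+(-2,0,2),\qquad\mathcal Z\mathcal R_2\mathcal Z\mathcal R_2\mathcal S(\boldsymbol\nu)=\boldsymbol\nu-(0,0,2).$$

Thus every even translation $(k_1,0,k_3)$ is a product of consistent steps in both scalings. Conjugating $(2,0,0)$ by $s_b$ gives $(0,2,0)$, so every even translation is consistent in the $D_8$ scaling. The translation $(k_1,0,0)$ is a power of $\mathcal R_1^2$, and so is consistent in the $D_6$ scaling.

Arrange that all $k_i\ge0$, start each large parameter at $1/\varepsilon$, and choose $z$ to give any $\tau_0\ne0$. After $n$ iterations

$$\tau_n=\tau_0\prod_{i=1}^3(1+n\varepsilon k_i),$$

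which is a non-constant function of $n\varepsilon$. ∎

### 4.3 Limit to the second Painlevé equation

Write $\ell=-\xi-\phi$ and $c=\xi-\phi$. Fix $r$ with $r^2\ne1$, and put $\kappa=\frac12(r^2-1)$ and $z_0=\kappa^{-2}\varepsilon^{-3}$. We work in the range

$$z=z_0+O(\varepsilon^{-1}),\quad\xi=rz_0+O(\varepsilon^{-1}),\quad m=\tfrac12(1+r^2)z_0+O(\varepsilon^{-1}),\quad\phi=O(1).$$

The scaled variables are defined by

$$t=\varepsilon\left(m-\frac{z^2+\xi^2}{2z}\right),\qquad u=\frac\xi z+2\kappa\varepsilon y,\qquad Y=y-\tfrac14r\varepsilon(t+2y^2).\tag{4.4}$$

Here $t=O(1)$ and $\xi/z=r+O(\varepsilon^2)$.

**Lemma 4.6.** *In this scaling, (2.1) becomes $Y''=2Y^3+tY+\phi+O(\varepsilon)$.*

*Proof.* Put $\eta=u-\xi/z=2\kappa\varepsilon y$ and

$$E=\frac{m-\xi u}z+\tfrac12(u^2-1)=\frac t{\varepsilon z}+\tfrac12\eta^2=\kappa^2\varepsilon^2(t+2y^2)+O(\varepsilon^4).\tag{4.5}$$

We have $\theta t=\varepsilon(\xi^2-z^2)/(2z)=\kappa^{-1}\varepsilon^{-2}(1+O(\varepsilon^2))$ and $\theta^2t=O(\varepsilon^{-2})$. Hence

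$$\frac{\theta u}z=2\kappa^2\varepsilon^2y'+O(\varepsilon^3),\qquad\theta^2u=\frac{2(1+O(\varepsilon^2))}{\kappa\varepsilon^3}\,y''+O(\varepsilon^{-1}).\tag{4.6}$$

When $\phi=0$, the terms on the right of (2.1) which do not involve $\theta u$ sum exactly to

$$z^2E\left(\eta-\frac{uE}{u^2-1}\right)=\frac2{\kappa\varepsilon^3}(2y^3+ty)+O(\varepsilon^{-2}).$$

The terms involving $\phi$ are

$$\phi\left[\frac{m(u^2+1)-2\xi u-\phi u}{u^2-1}+\tfrac12z(u^2-1)\right]=\frac{2\phi}{\kappa\varepsilon^3}+O(\varepsilon^{-2}).$$

The term in $(\theta u)^2$ is $O(\varepsilon^{-2})$. This gives the stated equation for $y$, and hence for $Y$. ∎

Let $\mathcal Q=\mathcal Ss_b\mathcal R_1s_b$. On $(\xi,m,\phi)$, the transformations $\mathcal Q$ and $\mathcal R_2$ act by

$$\mathcal Q:(\xi,m+1,-\phi),\qquad\mathcal R_2:(\xi+1,m,-\phi).$$

**Lemma 4.7.** *Each of $\mathcal Q$ and $\mathcal R_2$ is a step consistent with $Y''=2Y^3+tY+\phi$, followed by the symmetry $(Y,\phi)\mapsto(-Y,-\phi)$. The increments of $t$ are $\varepsilon$ and $-r\varepsilon+O(\varepsilon^3)$, respectively.*

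*Proof.* The increments $h$ follow from (4.4), and in both cases $h'=O(\varepsilon^3)$. For $\mathcal Q$ we have $\bar u=2(mu+\ell-\theta u)/(z(u^2-1))$, that is,

$$\bar\eta=-\eta+\frac{2}{u^2-1}\left(uE-\frac{\theta u+\phi}z\right).$$

For $\mathcal R_2$, equation (2.3) reads

$$\bar u+u=\frac{2\xi+1}z\left(1-\frac{E+(\theta u-\phi u)/z}{u^2-1}\right)^{-1},$$

so that

$$\bar\eta=-\eta+\frac r\kappa\left(E+\frac{\theta u}z\right)+O(\varepsilon^3).$$

By (4.5) and (4.6), both transformations satisfy

$$\bar y=-(y+hy')+\tfrac12r\varepsilon(t+2y^2)+O(\varepsilon^2).$$

The definition of $Y$ removes the second term, leaving $-\bar Y=Y+hY'+O(\varepsilon^2)$. Lemma 4.4 now applies. ∎

*Proof of Theorem 4.2 (iv).* We may take $\mathbf k=(-2j,2i,2j)$ with $i,j\ge0$. This translation is $\mathcal Q^{2i}\mathcal R_2^{2j}$, which is consistent by Lemma 4.7. It changes $t$ by $2(i-rj)\varepsilon+O(\varepsilon^3)$, so it suffices to choose $r$ with $rj\ne i$. Over $O(1/\varepsilon)$ iterations the parameters remain in the stated range. ∎

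### 4.4 Limit to the fourth Painlevé equation

*Proof of Theorem 4.2 (v).* We may take $g^N$ to be a positive power of $\mathcal R_3^3$, which is the translation by $(1,1,1)$. In (1.4) put

$$z=-\varepsilon^{-2},\qquad a_n=\varepsilon^{-2}-\varepsilon^{-1}t_n,\qquad x_n=-1+\varepsilon f_n.$$

Keep the differences $\mu_n=a_{n+2}-a_{n+1}$ fixed. They have period three and are arbitrary subject to $\mu_0+\mu_1+\mu_2=1$. Then $t_{n+3}=t_n-\varepsilon$, and (1.4) becomes

$$f_{n-1}+f_n+f_{n+1}=t_n+\varepsilon f_n(t_n-f_n)+O(\varepsilon^2).$$

Subtracting this relation at $n+1$ from the one at $n+2$ gives

$$f_{n+3}-f_n=-\varepsilon\big[f_n(f_{n+1}-f_{n+2})+\mu_n\big]+O(\varepsilon^2).$$

So, in the coordinates $\mathbf Y=(f_0,f_1)$, the map $\mathcal R_3^3$ is consistent with

$$f_j'=f_j(f_{j+1}-f_{j+2})+\mu_j,\qquad f_0+f_1+f_2=t,\qquad j\in\mathbb Z/3\mathbb Z.$$

This is the symmetric form of $\mathrm{P_{IV}}$ [12]. ∎

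### 4.5 The second discrete equation

For equation (1.3) no conjugation is needed, and the estimates hold at every step.

**Corollary 4.8.**

(a) *Let $y(s)$ be analytic and non-zero on $[s_0,s_1]\subset(0,\infty)$, and satisfy the $\mathrm{P_{III}}(D_7)$ equation*

$$y''=\frac{(y')^2}y-\frac{y'}s-\frac{4(y^2+\rho)}s-\frac4y.$$

*Take $z=2\varepsilon^2$ and $\lambda=s_0/\varepsilon$, with $\rho$ and $\varphi$ fixed. Then (1.3) has a solution with*

$$\varepsilon q_n=y(s_0+n\varepsilon)+O(\varepsilon),\qquad0\le n\varepsilon\le s_1-s_0.$$

(b) *Let $r\ne0,\pm1$. Let $y(t)$ satisfy $y''=2y^3+ty+\varphi$ and be analytic on the segment from $t_0$ to $t_0-rT$, where $T>0$. Take*

$$z=\frac4{(r^2-1)^2\varepsilon^3},\qquad\lambda=rz,\qquad\rho=-\tfrac12(r^2+1)z-\frac{t_0}\varepsilon.$$

*Then (1.3) has a solution with*

$$q_n=r+(-1)^n(r^2-1)\,\varepsilon\,y(t_0-rn\varepsilon)+O(\varepsilon^2),\qquad0\le n\varepsilon\le T.$$

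*Proof.* Equation (1.3) is satisfied by $q_n=u\circ\mathcal R_2^n$, with

$$\ell_n=-n-\lambda-(-1)^n\varphi,\qquad m=-\rho,\qquad c_n=n+\lambda-(-1)^n\varphi.$$

In (a) the $D_7$ scaling gives $\tau_n=-(s_0+n\varepsilon)^2+O(\varepsilon^2)$. Apply Lemmas 4.3 and 4.5, with $y(s)=-sY(-s^2)$.

In (b) we have $\xi_n=n+\lambda$, $\phi_n=(-1)^n\varphi$ and $t_n=t_0-rn\varepsilon+O(\varepsilon^2)$. Apply Lemmas 4.3 and 4.7. ∎

**Remark 4.9.** Equation (1.5) relates alternate terms of solutions of (1.4). It therefore has $\mathrm{P_{IV}}$ as a continuum limit, with both parameters free.

## 5 Rational solutions

When $\ell=c=0$, equation (2.1) has the solution $u=0$. Iterating $\mathcal R_2$ with $m=-\rho$ gives rational solutions

$$q_0=0,\qquad q_1=\frac2{z-2\rho},\qquad\dots$$

of (1.3) with $\lambda=\varphi=0$. This is one of the hierarchies expressed through Umemura polynomials in [2, §5.2.2]. The following result is an analogue of the $D_6\to D_8$ limit of rational solutions of $\mathrm{P_{III}}$ proved by Barhoumi, Lisovyy, Miller and Prokhorov [1].

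**Theorem 5.1.** *Let $\rho\notin\mathbb Z$. The equation $\theta^2\ln Y=\rho Y^{-1}-Y^{-2}-\tau Y$ has a unique solution which is analytic at $\tau=0$ with $Y(0)=1/\rho$. Uniformly in a neighbourhood of $\tau=0$,*

$$-\frac1n\,q_n\!\left(-\frac{2\tau}{n^2}\right)=Y(\tau)+O(n^{-2}),\qquad n\to\infty.$$

*Proof.* Here $\ell_n=-n$ and $c_n=n$. Suppose that $q_n$ is analytic at $z=0$ with $q_n(0)=-n/\rho$. At $z=0$ the denominator in (2.3) equals $(n^2-\rho^2)/\rho\ne0$. Hence $q_{n+1}$ is analytic there, and (2.3) gives $q_{n+1}(0)=-(n+1)/\rho$. By induction this holds for all $n$.

In the $D_7$ scaling, (4.1) is a system $\theta(Y,P)=\mathbf F(Y,P,\tau,\zeta)$ which is analytic in $\zeta=n^{-2}$ near $\zeta=0$. The function $\mathbf F$ vanishes at $(Y,P,\tau)=(1/\rho,0,0)$ for every small $\zeta$, and its Jacobian with respect to $(Y,P)$ there has eigenvalues $\pm\rho$.

Neither eigenvalue is a positive integer. By the Briot–Bouquet theorem (see [9]), there is a unique solution analytic at $\tau=0$ with this initial value, and it is jointly analytic in $(\tau,\zeta)$ near the origin. At $\zeta=n^{-2}$ it is the scaled $q_n$, and at $\zeta=0$ it is $Y$. ∎

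## 6 Discussion

We have shown that the four equations of [2] exhaust the single-valued three-point equations for $w$ generated by a Bäcklund transformation of $\mathrm{P_V}$ of infinite order. Every transformation of infinite order, whatever its degree, has a Painlevé continuum limit after passing to a power. For equation (1.3) the limits include $\mathrm{P_{III}}(D_7)$ and $\mathrm{P_{II}}$, each with a free parameter.

Theorem 3.3 concerns free parameters and the dependent variable $w$. It does not cover constrained parameters, or systems in other variables such as the one discussed in [2, §6].

The conditions in Theorem 4.2 are needed for the scalings used here, since otherwise a parameter of the limiting equation changes at each iteration. We do not claim that the list of continuum limits is exhaustive. In particular, further degenerations to $\mathrm{P_I}$ have not been considered.

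## References

1. A. Barhoumi, O. Lisovyy, P. D. Miller and A. Prokhorov, Painlevé-III monodromy maps under the $D_6\to D_8$ confluence and applications to the large-parameter asymptotics of rational solutions, arXiv:2307.11217.
2. P. A. Clarkson, C. Dunning and B. Mitchell, Discrete equations from Bäcklund transformations of the fifth Painlevé equation, arXiv:2602.09756.
3. P. A. Clarkson, C. Dunning and B. Mitchell, Bäcklund transformations of the fifth Painlevé equation, arXiv:2611.18335.
4. A. Dzhamay, G. Filipuk and A. Stokes, On the discrete Painlevé equivalence problem, non-conjugate translations and nodal curves, arXiv:2604.13782.
5. A. Dzhamay, Y. Shi, A. Stokes and R. Willox, What is the symmetry group of a d-$\mathrm{P_{II}}$ discrete Painlevé equation?, arXiv:2503.01153.
6. A. S. Fokas, B. Grammaticos and A. Ramani, From continuous to discrete Painlevé equations, *J. Math. Anal. Appl.* **180** (1993) 342–360.
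7. B. Grammaticos, F. W. Nijhoff, V. Papageorgiou, A. Ramani and J. Satsuma, Linearization and solutions of the discrete Painlevé III equation, *Phys. Lett. A* **185** (1994) 446–452.
8. B. Grammaticos, A. Ramani and V. Papageorgiou, Discrete dressing transformations and Painlevé equations, *Phys. Lett. A* **235** (1997) 475–479.
9. K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg (1991).
10. K. Kajiwara, M. Noumi and Y. Yamada, Geometric aspects of Painlevé equations, *J. Phys. A* **50** (2017) 073001.
11. F. W. Nijhoff and V. Papageorgiou, Similarity reductions of integrable lattices and discrete analogues of the Painlevé II equation, *Phys. Lett. A* **153** (1991) 337–344.
12. M. Noumi and Y. Yamada, Affine Weyl groups, discrete dynamical systems and Painlevé equations, *Commun. Math. Phys.* **199** (1998) 281–295.
13. Y. Ohyama and S. Okumura, Complete coalescent diagram of the Painlevé equations, arXiv:math/0601614.
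14. Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, Studies on the Painlevé equations V, *J. Math. Sci. Univ. Tokyo* **13** (2006) 145–204.
15. K. Okamoto, Studies on the Painlevé equations II. Fifth Painlevé equation $\mathrm{P_V}$, *Japan. J. Math.* **13** (1987) 47–76.
16. A. Ramani, Y. Ohta and B. Grammaticos, Discrete integrable systems from continuous Painlevé equations through limiting procedures, *Nonlinearity* **13** (2000) 1073–1085.
17. H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlevé equations, *Commun. Math. Phys.* **220** (2001) 165–229.
18. M. Suzuki, N. Tahara and K. Takano, Hierarchy of Bäcklund transformation groups of the Painlevé systems, arXiv:math/0405559.
19. T. Takenawa, Algebraic entropy and the space of initial values for discrete dynamical systems, *J. Phys. A* **34** (2001) 10533–10545.
20. T. Tokihiro, B. Grammaticos and A. Ramani, From the continuous $\mathrm{P_V}$ to discrete Painlevé equations, *J. Phys. A* **35** (2002) 5943–5950.
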